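\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Span}{span}

\title[Free boundary minimal pairs of pants]{Symmetry and rigidity of free boundary minimal pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

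\begin{document}

\begin{abstract}
We prove that an embedded free-boundary minimal surface of genus zero with three boundary components in the unit ball has a plane of symmetry, and that the ratios of its boundary lengths determine it up to congruence. More generally, we classify the star-shaped minimal pairs of pants that meet three concentric spheres orthogonally: up to similarity, they are parametrised by an open triangle.
\end{abstract}

\maketitle

\section{Introduction}

Embedded free-boundary minimal discs and annuli in the unit ball are surfaces of revolution \cite{Nitsche,CG,PZ}, whereas Platt, Schulz and Wood have found a genus-zero example with no symmetry at all \cite{PSW}. The first case in genus zero for which the question of symmetry remained open is the \emph{pair of pants}, that is, the sphere with three discs removed. In this article, we settle that case.

\begin{theorem}\label{thm:main}
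Let $\Sigma\subset\overline{\B^3}$ be a smooth properly embedded free-boundary minimal pair of pants.
\begin{enumerate}
\item There is a plane through the origin whose reflection preserves $\Sigma$ and each component of $\partial\Sigma$.
\item The ratios of the three boundary lengths determine $\Sigma$ up to an orthogonal transformation.
\item The group of orthogonal transformations preserving $\Sigma$ has order $2$ if the boundary lengths are distinct, $4$ if exactly two are equal, and $12$ if all three are equal.
\end{enumerate}
\end{theorem}

An example with a symmetry group of order $12$, the \emph{trinoid}, has been constructed by equivariant methods \cite{FrS,KKMS}. By Theorem~\ref{thm:main}, it is the only example whose boundary curves have equal lengths.

The theorem is a free-boundary counterpart of two results on Alexandrov embedded constant mean curvature surfaces of genus zero with three ends. They have a mirror plane by Korevaar, Kusner and Solomon \cite{KKS}, and they were classified by Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS}. The usual routes to symmetry are not available in the ball. Moving planes do not preserve the sphere. For closed surfaces immersed by first eigenfunctions, Montiel and Ros \cite{MR1} turn conformal symmetries into isometries, using that M\"obius transformations do not increase area. The corresponding inequality in the ball \cite{FS1} controls only the boundary length.

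Our starting point is the theorem of Chodosh and Gianocca \cite[Theorem 1.1]{CG} that an embedded free-boundary minimal surface of genus zero in $\overline{\B^3}$ has first Steklov eigenvalue $1$. For annuli, this was proved independently by Parise and Zhu \cite{PZ}. The closest earlier argument to ours is the characterisation of the critical catenoid by Fraser and Schoen \cite{FS2}, which lifts normal variations to conformal ones. The same comparison of area with energy is behind the upper bounds for the Morse index in \cite{Tran,PSW}. The index of the trinoid was computed in \cite{KS,Tran}.

\subsection{Pairs of pants and concentric spheres}

To prove Theorem~\ref{thm:main}, we let each boundary curve move on a sphere of its own. Let $\Sigma\subset\R^3\setminus\{0\}$ be a smooth compact connected minimal surface with boundary components $\Gamma_1,\dots,\Gamma_b$, where $b\geq2$. Write $X$ for the position vector and $\eta$ for the outward unit conormal. We call $\Sigma$ \emph{radial} if
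\begin{itemize}
\item there are constants $R_i>0$ such that $X=R_i\eta$ along $\Gamma_i$, and
\item the radial projection $\Pi=X/|X|:\Sigma\to\Sph^2$ is injective, and is a local diffeomorphism in the interior.
\end{itemize}
Thus $\Sigma$ is star-shaped and meets the sphere of radius $R_i$ orthogonally along $\Gamma_i$. For other work on boundaries in concentric spheres, see \cite{FTY,MM}. Set
\[
 \ell_i=\frac{|\Gamma_i|}{R_i},
\]
the length of $\Pi(\Gamma_i)$. When $b=3$, also set
\[
 \lambda(\Sigma)=\frac{(\ell_1,\ell_2,\ell_3)}{\ell_1+\ell_2+\ell_3}
 \in\triangle:=\{\lambda\in\R^3:\lambda_i>0,\ \lambda_1+\lambda_2+\lambda_3=1\}.
\]

\begin{theorem}\label{thm:classification}
For every $\lambda\in\triangle$ there is a radial minimal pair of pants $\Sigma_\lambda$ with $\lambda(\Sigma_\lambda)=\lambda$. As a surface with labelled boundary, it is unique up to orthogonal transformations and dilations. It is invariant under the reflection in a plane through the origin, and this reflection preserves each boundary component.
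\end{theorem}

\begin{corollary}\label{cor:critical}
The function $\Lambda(\lambda)=(\ell_1+\ell_2+\ell_3)(\Sigma_\lambda)$ is smooth on $\triangle$. Up to similarity, the embedded free-boundary minimal pairs of pants in $\overline{\B^3}$ are exactly the surfaces $\Sigma_\lambda$ for which $\lambda$ is a critical point of $\Lambda$.
\end{corollary}

The trinoid is expected to be the only example in the ball; this would follow from a conjecture of Chen and Osting \cite{CO}. We do not prove that. By Corollary~\ref{cor:critical}, it is equivalent to the barycentre of $\triangle$ being the only critical point of $\Lambda$.

\subsection{Outline of the argument}

Give the boundary the measure $d\mu=ds/R_i$, and consider the form
\[
 \Q_\mu(f)=\int|\nabla f|^2-\int f^2\,d\mu .
\]
On a radial surface it has index one, and the coordinate functions span its kernel. Every pair of pants has an anticonformal involution $\tau$ that preserves each boundary circle, and our aim is to show that $\tau^*\mu=\mu$.

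The main observation is that $\Q_\mu$ is negative definite on a three-dimensional space of $\R^3$-valued fields $W$ with $W\cdot X$ locally constant on the boundary. To find them, we close up the Gauss map with convex discs. This produces $2b$ negative directions for area when the radii may vary. Preserving the conformal structure costs one condition if $b=2$ and three if $b=3$, so three directions remain in both cases.

These directions have two consequences. A radial pair of pants can be deformed so that $\lambda$ moves freely. Also, no nearby measure of index one has the same three masses as $\mu$. Hence the set of parameters of asymmetric surfaces is open and closed in $\triangle$. Near a side of $\triangle$, the surfaces approach a rotationally invariant annulus and are therefore symmetric. So that set is empty. Uniqueness then follows by calibrating the conjugate of one half of the surface.

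The negative directions are constructed in Sections~\ref{sec:caps} and~\ref{sec:conformal}. Compactness and symmetry are proved in Sections~\ref{sec:limits} and~\ref{sec:symmetry}, and the classification is completed in Sections~\ref{sec:uniqueness} and~\ref{sec:conclusion}.

\section{Preliminaries and notation}

\subsection{Spectral maps}

Let $M$ be a compact connected Riemann surface of genus zero with boundary circles $\Gamma_1,\dots,\Gamma_b$, $b\geq2$. For a nonzero finite measure $\mu\geq0$ on $\partial M$, set
\[
 \Q_\mu(f,h)=\int_M\langle\nabla f,\nabla h\rangle-\int fh\,d\mu,
 \qquad \Q_\mu(f)=\Q_\mu(f,f).
\]
For vector-valued functions we sum over the components. We call $\mu$ \emph{admissible} if $\Q_\mu(f)\geq0$ whenever $\int f\,d\mu=0$, or equivalently if
\begin{equation}\label{eq:poincare}
 \min_{c\in\R}\int(f-c)^2\,d\mu\leq\int_M|\nabla f|^2
\end{equation}
for all smooth $f$. The constants are $\Q_\mu$-orthogonal to the functions of mean zero. For admissible $\mu$, it follows that
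\begin{equation}\label{eq:equality}
 \int f\,d\mu=0\ \text{ and }\ \Q_\mu(f)=0
 \quad\Longrightarrow\quad f\in\ker\Q_\mu .
\end{equation}

A \emph{spectral map} is a pair $(X,\mu)$ such that $\mu$ is admissible, $X:M\to\R^3$ is smooth, nonconstant and weakly conformal, $|X|$ is a constant $R_i>0$ on each $\Gamma_i$, and the components of $X$ lie in $\ker\Q_\mu$. Then
\begin{equation}\label{eq:basic}
 \Delta X=0,\qquad \partial_\eta X\,ds=X\,d\mu,\qquad
 \int X\,d\mu=0,\qquad 2\Area(X)=\sum_i\ell_iR_i^2,
\end{equation}
where $\ell_i=\mu(\Gamma_i)$. In particular, $R_i\mu$ is the arclength induced by $X$ on $\Gamma_i$. We write $X_a=X\cdot a$ for $a\in\R^3$.

We use the classical regularity theorem for free boundaries \cite[Chapter 2]{DHT}. Suppose that a weakly conformal harmonic map of finite energy is continuous up to a boundary arc, maps the arc into a sphere, and is stationary for this constraint. Then it is real analytic up to the arc. Thus $X$ and the density of $\mu$ are analytic, and so are the elements of $\ker\Q_\mu$.

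If $X$ is an immersion, we use the induced metric, a unit normal $N$ and the shape operator $A=dN$. Let $T$ be the unit boundary tangent for which $(\eta,T,N)$ is positively oriented. Differentiating $X=R_i\eta$ with respect to arclength gives
\begin{equation}\label{eq:frame}
 \eta'=\frac{T}{R_i},\qquad T'=-\frac{\eta}{R_i}-kN,\qquad N'=kT,\qquad A\eta=-k\eta
\end{equation}
for a function $k$ on $\partial M$. The support function $\xi=X\cdot N$ solves $\Delta\xi+|A|^2\xi=0$, with $\xi=0$ and $\partial_\eta\xi=-kR_i$ on $\Gamma_i$.

\subsection{Spectral maps and radial surfaces}

The next lemma and proposition adapt \cite[Proposition 8.1]{FS2} to unequal radii.

\begin{lemma}\label{lem:nodal}
Let $(X,\mu)$ be a spectral map and $0\neq u\in\ker\Q_\mu$. Then $u$ has exactly one positive and one negative nodal domain. It has no critical zero in the interior, and it has at most two zeros on each $\Gamma_i$, counted with multiplicity.
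\end{lemma}

\begin{proof}
We have $\int u\,d\mu=0$ and $\int u^2d\mu=\int|\nabla u|^2>0$, so $u$ changes sign. Suppose it had three nodal domains. A nontrivial combination of its restrictions to two of them would satisfy the hypotheses of \eqref{eq:equality}. This combination would be harmonic and would vanish on the third domain, which is impossible.

Since $M$ is planar, it follows that four sectors of alternating sign cannot abut, in cyclic order, on one interior point or on one boundary circle. A critical zero in the interior would produce such sectors. At a boundary zero, the leading term of $u$ in a half-plane coordinate is a harmonic polynomial with zero Neumann data, and so is a multiple of $\operatorname{Re}z^m$. Hence the number of sign changes among the sectors along $\Gamma_i$ is the total multiplicity of the zeros of $u|_{\Gamma_i}$. This number is even and less than four.
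\end{proof}

\begin{proposition}\label{prop:radial}
A spectral map is an embedding onto a radial minimal surface. It satisfies $\ker\Q_\mu=\{X_a:a\in\R^3\}\cong\R^3$, and $N$ can be chosen so that $\xi>0$ in the interior and $k>0$ on the boundary. Each $\Pi(\Gamma_i)$ bounds a convex disc $D_i\subset\Sph^2$ with outward conormal $N$.
\end{proposition}

\begin{proof}
Suppose $dX(p)=0$. The image of $X$ spans at least a plane, so there is $a$ with $X_a\not\equiv0$ and $X_a(p)=0$. If $p$ is interior, this contradicts Lemma~\ref{lem:nodal}. If $p\in\partial M$, the nonnegative density of $\mu$ vanishes to second order at $p$. Then $X_a|_{\partial M}$ has a zero of order at least three, which is again a contradiction. So $X$ is an immersion. The boundary has positive geodesic curvature $1/R_i$ and $\chi(M)\leq0$, so by Gauss--Bonnet $X$ is not planar.

Thus $X_a\not\equiv0$ for all $a\neq0$. Lemma~\ref{lem:nodal} now gives $\dim\ker\Q_\mu=3$, $\xi\neq0$ in the interior, and $k\neq0$. Choose $N$ so that $\xi>0$; then $k>0$. No plane through the origin contains the images of three points of $\Gamma_i$, so $\Pi|_{\Gamma_i}$ is injective. For $p\in\Gamma_i$, the function $N(p)\cdot X$ has a double zero at $p$ with second derivative $-k$. It is therefore negative on the rest of $\Gamma_i$. This gives the discs $D_i$.

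If $r$ is the distance from $\Gamma_i$, then \eqref{eq:frame} gives
\[
 \Pi=\eta+\frac{kr^2}{2R_i}N+O(r^3).
\]
As in \cite[Lemma 8.7]{PZ}, there are consequently smooth coordinates near $\Gamma_i$ and near $\Pi(\Gamma_i)$ in which
\begin{equation}\label{eq:collar}
 \Pi(s,r)=(s,r^2),\qquad r\geq0,
\end{equation}
and the image lies on the side to which $N$ points. Attaching the discs $D_i$ to $M$ therefore extends $\Pi$ to a local homeomorphism between two spheres. This is a covering, and hence is injective.
\end{proof}

For the converse, we follow Chodosh and Gianocca \cite{CG} in passing to a divergence-free tensor on the sphere. We then use Hilbert's continuity argument from the theory of mixed volumes.

\begin{proposition}\label{prop:converse}
The inclusion of a radial minimal surface, with $d\mu=ds/R_i$ on $\Gamma_i$, is a spectral map.
\end{proposition}

\begin{proof}
Only admissibility needs proof. We have $\Delta|X|=|X||\nabla\Pi|^2$ and $\partial_\eta|X|=1$. For $v\in C^\infty(\Sph^2)$, integration by parts gives
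\[
 q(v):=\Q_\mu(|X|\,v\circ\Pi)
 =\int_\Sigma|X|^2\bigl(|\nabla(v\circ\Pi)|^2-|\nabla\Pi|^2(v\circ\Pi)^2\bigr).
\]
This has the form $\int_{\Sph^2}\Theta(\nabla v,\nabla v)-v^2\tr\Theta$ for a nonnegative tensor-valued measure $\Theta$, and the linear functions lie in its kernel.

Average $\Theta$ over rotations against a smooth approximate identity on $\mathrm{SO}(3)$, obtaining a smooth tensor $\Theta_\varepsilon\geq0$. For $0<s\leq1$, put $\Theta'=(1-s)\Theta_\varepsilon+sg_0$, where $g_0$ is the round metric. The operator of the corresponding form is
\[
 v\longmapsto\langle\Theta',\nabla^2v+vg_0\rangle+\langle\diver\Theta',\nabla v\rangle .
\]
It annihilates the linear functions, so $\diver\Theta'=0$. The one-homogeneous extension of any element of its kernel therefore solves a uniformly elliptic equation $a^{ij}\partial_{ij}v=0$ in $\R^3$. Such a solution is linear by \cite{HNY}. The nullity is thus three for all $s$, so the index equals its value at $s=1$, which is one. Letting $s,\varepsilon\to0$ shows that $q$ has index at most one.

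Choose $N$ with $\xi>0$ in the interior. Hopf's lemma gives $k>0$, so \eqref{eq:collar} holds. Smooth functions that are independent of $r$ near the boundary are dense in $H^1(\Sigma)$, and have the form $v\circ\Pi$. Hence $\Q_\mu$ has index at most one. Since $\Q_\mu(1)<0$, the measure $\mu$ is admissible.
\end{proof}

We will also use the following fact. The Gauss image of a spectral map has nonempty interior, so
\begin{equation}\label{eq:scalar}
 \text{a quadratic form on $\R^3$ that is scalar on every tangent plane is scalar.}
\end{equation}
In particular, if $L$ is linear and $LX$ is weakly conformal, then $L$ is a multiple of an orthogonal map.

\section{Capping the Gauss map}\label{sec:caps}

In this section, we find negative directions for the index form of area. For a spectral map $(X,\mu)$, set
\[
 I(\varphi)=\int_M\bigl(|\nabla\varphi|^2-|A|^2\varphi^2\bigr)-\int\varphi^2\,d\mu,
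 \qquad t_i(\varphi)=\int_{\Gamma_i}k\varphi\,ds .
\]
We begin with a consequence of Reilly's formula \cite{Reilly}.

\begin{lemma}\label{lem:cap}
Let $K\subset\Sph^2$ be a closed convex disc in an open hemisphere, with smooth boundary of geodesic curvature $\kappa>0$. If $f$ is smooth on $K$ and $\int_{\partial K}f=0$, then
\[
 \int_K|\nabla f|^2-2f^2\geq0,
\]
with equality only for $f=0$.
\end{lemma}

\begin{proof}
The first Dirichlet eigenvalue of $K$ exceeds $2$. For given boundary values, the integral is therefore uniquely minimised by the solution of $\Delta f+2f=0$. Restrict the Dirichlet-to-Neumann form of this equation to boundary values of mean zero, and let $\sigma$ be its lowest eigenvalue. It suffices to show that $\sigma>0$.

Let $f$ be an eigenfunction. Its outward derivative is $f_\nu=\sigma f+c$ for a constant $c$. The tensor $B=\nabla^2f+fg_0$ is trace-free and divergence-free. Along $\partial K$, with unit tangent $T$,
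\[
 B(T,\nu)=f_\nu'-\kappa f',\qquad B(\nu,\nu)=-B(T,T)=-(f''+\kappa f_\nu+f).
\]
Consequently,
\[
 \int_K|B|^2=\int_{\partial K}B(\nabla f,\nu)
 =\sigma\int_{\partial K}(2f'^2-f^2)-\int_{\partial K}\kappa(f'^2+f_\nu^2).
\]
The convex curve $\partial K$ has length at most $2\pi$, so $\int(2f'^2-f^2)>0$ by Wirtinger's inequality. Hence $\sigma>0$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $(X,\mu)$ be a spectral map with $b\in\{2,3\}$. There is a $b$-dimensional space $V\subset C^\infty(M)$ on which $I$ is negative definite and all the $t_i$ vanish.
\end{proposition}

\begin{proof}
Let $K_i=\{y\in\Sph^2:y\cdot x\leq0\text{ for all }x\in D_i\}$. By spherical polarity (see \cite[Lemma 8.6]{PZ}), $K_i$ is a convex disc in an open hemisphere, and $N:\Gamma_i\to\partial K_i$ is a diffeomorphism. The boundary of $K_i$ has arclength $k\,ds$, geodesic curvature $1/(kR_i)$ and outward conormal $\eta$.

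Since $dN(\eta)=-k\eta$, the Gauss map sends a collar of $\Gamma_i$ diffeomorphically to an outer collar of $K_i$. Attach each $K_i$ to $M$ along $N$, and extend $N$ by the inclusion of $K_i$. We obtain a sphere $\widehat M$ and a branched covering $\widehat N:\widehat M\to\Sph^2$. The pulled-back conformal structure extends that of $M$. Gauss--Bonnet gives
\begin{equation}\label{eq:areas}
 \frac12\int_M|A|^2=2\pi(b-2)+\sum_i\ell_i,\qquad |K_i|=2\pi-\ell_i,
\end{equation}
so $\widehat N$ has degree $d=b-1$.

Montiel and Ros \cite{MR2} proved that if the branch values of a rational map $\widehat N$ of degree $d$ lie on a great circle, then the form
\[
 \widehat I(f)=\int_{\widehat M}|\nabla f|^2-|\nabla\widehat N|^2f^2
\]
has index $2d-1$ and nullity $3$. This applies here, since there are at most two branch values. Fix a round conformal metric on $\widehat M$. The eigenfunctions of $\widehat I$ with nonpositive eigenvalue span a space of dimension $2d+2=2b$, consisting of real analytic functions. It has a $b$-dimensional subspace on which $\int_{\partial K_i}f=t_i(f)=0$ for all $i$. For $f\neq0$ in this subspace, Lemma~\ref{lem:cap} and analyticity give
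\[
 I(f|_M)=\widehat I(f)-\sum_i\int_{K_i}\bigl(|\nabla f|^2-2f^2\bigr)-\int f^2\,d\mu<0.\qedhere
\]
\end{proof}

\section{Conformal variations and a comparison principle}\label{sec:conformal}

In this section, we let the radii vary and turn the functions just found into negative directions for $\Q_\mu$. Call $W\in C^\infty(M,\R^3)$ \emph{compatible} with $X$ if $W\cdot X$ is locally constant on $\partial M$. Such a field has the form
\[
 W=\varphi N+Y,\qquad Y\cdot\eta=c_i\ \text{ on }\Gamma_i,
\]
where $Y$ is tangent to the surface and $c\in\R^b$. Let $S=\nabla Y+\varphi A$, and let $S^\circ$ be its symmetric trace-free part. We call $W$ a \emph{conformal lift} of $(\varphi,c)$ if $S^\circ=0$. Define
\[
 \I(\varphi,c)=I(\varphi)+2\sum_ic_it_i(\varphi).
\]
The next identity is a version of the comparison between area and energy in \cite{EM,FS2}.

\begin{lemma}\label{lem:identity}
For every compatible field,
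\begin{equation}\label{eq:identity}
 \Q_\mu(W)=\I(\varphi,c)+2\int_M|S^\circ|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The tangential and normal parts of $dW$ are $S$ and $\beta=\nabla\varphi-AY$. Hence
\[
 |\nabla W|^2=|\beta|^2+2\det S+2|S^\circ|^2 .
\]
Consider the one-form $\vartheta=N\cdot(W\times dW)$. In a principal frame, one computes
\[
 \star d\vartheta=2\det S-\langle AY,\beta\rangle+\varphi\langle A,S\rangle .
\]
The Codazzi equation gives $\langle A,S\rangle=\diver(AY)+|A|^2\varphi$. Therefore
\[
 |\nabla W|^2=|\nabla\varphi|^2-|A|^2\varphi^2+2|S^\circ|^2-\diver(\varphi AY)+\star d\vartheta .
\]
On $\Gamma_i$, write $W=c_i\eta+yT+\varphi N$. By \eqref{eq:frame},
\[
 \vartheta(T)=\frac{c_i^2+y^2}{R_i}+kc_i\varphi+c_iy',
 \qquad -\varphi\langle AY,\eta\rangle=kc_i\varphi .
\]
Integrating and subtracting $\int|W|^2d\mu$ gives \eqref{eq:identity}.
\end{proof}

\begin{proposition}\label{prop:three}
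Let $(X,\mu)$ be a spectral map with $b\in\{2,3\}$.
\begin{enumerate}
\item There is a three-dimensional space $\W$ of compatible fields on which $\Q_\mu$ is negative definite.
\item Every element of $\ker\I$ is induced by the sum of an infinitesimal rotation and an infinitesimal dilation.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth functions $\psi_c$, linear in $c\in\R^b$, with $t_i(\psi_c)=c_i$. For $v\in V$,
\[
 \I(v-\varepsilon\psi_c,c)=I(v)-2\varepsilon I(v,\psi_c)+\varepsilon^2I(\psi_c)-2\varepsilon|c|^2 .
\]
For small $\varepsilon>0$, this is negative definite in $(v,c)$. So $\I$ is negative definite on a space $P$ of dimension $2b$.

On vector fields tangent to $\partial M$, the Cauchy--Riemann operator $Y\mapsto(\nabla Y)^\circ$ is Fredholm. Its cokernel consists of the holomorphic quadratic differentials that are real on $\partial M$. This space has real dimension $1$ for $b=2$ and $3$ for $b=3$, that is, $2b-3$ in both cases. Hence $(\varphi,c)$ has a conformal lift if it satisfies $2b-3$ linear conditions, and the lift can be chosen linearly. Applying this to $P$ and using \eqref{eq:identity} proves (1).

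Now let $0\neq z\in\ker\I$. A subspace of $P\oplus\R z$ of dimension at least four has conformal lifts. So some nonzero element $p+sz$ has a conformal lift $W$ with $\int W\,d\mu=0$. Then
\[
 0\leq\Q_\mu(W)=\I(p),
\]
which forces $p=0$, $s\neq0$ and $\Q_\mu(W)=0$. By \eqref{eq:equality} and Proposition~\ref{prop:radial}, $W=LX$ for a linear map $L$. Since $S^\circ=0$, \eqref{eq:scalar} shows that the symmetric part of $L$ is scalar.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $(X,\mu)$ be a spectral map, and let $\mu'$ be an admissible measure with $\mu'(\Gamma_i)=\mu(\Gamma_i)$ for all $i$. Suppose that $\Q_{\mu'}$ is negative definite on a three-dimensional space $\W$ of fields compatible with $X$. Then $\mu'=\mu$.
\end{lemma}

\begin{proof}
If $W$ is compatible, then $\int X\cdot W\,d\mu'=\int X\cdot W\,d\mu$, and so
\[
 \Q_{\mu'}(X,W)=\Q_\mu(X,W)=0 .
\]
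This applies in particular to $W=X$. Since $\mu'$ is admissible, the map $W\mapsto\int W\,d\mu'$ is injective on $\W$, and hence is onto $\R^3$. Choose $W\in\W$ with $\int(X+W)\,d\mu'=0$. Then
\[
 0\leq\Q_{\mu'}(X+W)=\Q_{\mu'}(W),
\]
so $W=0$. By \eqref{eq:equality}, the components of $X$ lie in $\ker\Q_{\mu'}$. Thus $X\,d\mu'=X\,d\mu$, and $X$ has no zeros on $\partial M$.
\end{proof}

\begin{corollary}\label{cor:annulus}
If $(X,\mu)$ is a spectral map of an annulus, then $\mu$ is invariant under all conformal and anticonformal automorphisms that preserve each boundary circle.
\end{corollary}

\begin{proof}
Represent $M$ as a flat cylinder, and let $\mu'$ be the image of $\mu$ under a small rotation. Then $\Q_{\mu'}$ is still negative definite on the space $\W$ of Proposition~\ref{prop:three}, so $\mu'=\mu$. Hence $\mu$ is uniform on each circle.
\end{proof}

\begin{proposition}[Deformation]\label{prop:open}
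Let $\Sigma$ be a radial minimal pair of pants. There is a smooth family of radial minimal pairs of pants through $\Sigma$, parametrised by their values of $\lambda$ in a neighbourhood of $\lambda(\Sigma)$.
\end{proposition}

\begin{proof}
Consider immersions $Z$ of $M$ near $X$ for which $|Z|$ is a constant $R_i(Z)$ on each $\Gamma_i$, and set
\[
 G_\lambda(Z)=\frac{2\Area(Z)}{\sum_i\lambda_iR_i(Z)^2}.
\]
This functional is invariant under reparametrisations, rotations and dilations. By the first variation formula, $Z$ is critical exactly when it is minimal, meets the three spheres orthogonally, and satisfies $\ell_i(Z)=G_\lambda(Z)\lambda_i$.

For $\lambda=\lambda(\Sigma)$, the Hessian at $X$ is a positive multiple of the Hessian of
\[
 \Area(Z)-\frac12\sum_i\ell_iR_i(Z)^2
 =\frac12\Q_\mu(Z)-\Bigl(\frac12\int_M|\nabla Z|^2-\Area(Z)\Bigr),
\]
where $\ell_i$ and $\mu$ are those of $X$. In the direction $W$, the term in parentheses has second derivative $2\int|S^\circ|^2$. By Lemma~\ref{lem:identity}, this Hessian is $\I$.

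We now apply the implicit function theorem in the usual way; compare \cite{White,MNS}. Parametrise the surfaces near $\Sigma$ by $(\varphi,c)\in C^{2,\alpha}(M)\times\R^3$, where $\varphi$ is the normal displacement and $R_i+c_i$ are the radii. The linearised Euler--Lagrange operator is
\[
 (\varphi,c)\longmapsto\Bigl(-\Delta\varphi-|A|^2\varphi,\ \ \bigl(\partial_\eta\varphi-\varphi/R_i+c_ik\bigr)\big|_{\Gamma_i},\ \ t_i(\varphi)\Bigr).
\]
It is formally self-adjoint, and is Fredholm of index zero into $C^{0,\alpha}(M)\times C^{1,\alpha}(\partial M)\times\R^3$. By Proposition~\ref{prop:three}, its kernel is the tangent space to the orbit of $\Sigma$ under rotations and dilations. On a slice transverse to that orbit, $\Sigma$ is therefore a nondegenerate critical point, and it persists smoothly as $\lambda$ varies. By invariance, the resulting critical points on the slice are critical points of $G_\lambda$. They are smooth by elliptic regularity.

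With respect to $L^2(M)$, the first eigenvalue of $\Q_\mu$ is negative and the fifth is positive. Both properties persist, and the three coordinate functions stay in the kernel. So the nearby surfaces are spectral maps, and they are radial by Proposition~\ref{prop:radial}.
\end{proof}

\section{Limits of pairs of pants}\label{sec:limits}

In this section, we show that as long as two of the $\lambda_i$ stay positive, the only possible degeneration is that the third boundary circle shrinks to a point.

Let $(X_n,\mu_n)$ be spectral maps of pairs of pants $M_n$. By Koebe's theorem, we may take $M_n$ to be the complement in $\Sph^2$ of three round open discs $B_1^n,B_2^n,B_3^n$ with disjoint closures. By Hersch's lemma \cite{Hersch}, we may assume that $\mu_n$ has its centre of mass at the origin. We also dilate $X_n$ so that $\max_iR_i^n=1$, which gives $|X_n|\leq1$. We call such a sequence \emph{normalised}.

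\begin{proposition}\label{prop:limit}
Let $(X_n,\mu_n)$ be a normalised sequence with $\lambda(X_n)\to\lambda\in\overline\triangle$, where $\lambda_1,\lambda_2>0$. After passing to a subsequence, the following statements hold.
\begin{enumerate}
\item The discs $B_i^n$ with $\lambda_i>0$ converge to discs with disjoint closures; let $M$ be the complement of their interiors. If $\lambda_3=0$, then $B_3^n$ converges to a point $p\in M$.
\item There is a spectral map $(X,\mu)$ of $M$ such that $\mu_n\to\mu$ weakly. The masses $\mu(\Gamma_i)$ are proportional to the positive $\lambda_i$.
\item The maps $X_n$ converge to $X$ almost everywhere, and uniformly on the circles with $\lambda_i>0$. Moreover, $1_{M_n}\nabla X_n\to1_M\nabla X$ in $L^2(\Sph^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds for the masses.} By \eqref{eq:areas}, $\ell_i^n<2\pi$. We claim that $\delta=\max_i\ell_i^nR_i^n\geq\pi/384$. Suppose that $\delta\leq1/3$, and let $a$ be a unit vector in the image of $X_n$. Since $\int X_n\,d\mu_n=0$, the function $X_n\cdot a$ takes all values in $[0,1]$. Its boundary values lie in three intervals of length at most $1/6$. So some point of the surface has distance at least $1/16$ from the boundary. The monotonicity formula and \eqref{eq:basic} give $\pi/256\leq\Area(X_n)\leq3\delta/2$, as claimed.

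Pass to a subsequence along which $\ell_i^n\to\ell_i$, $R_i^n\to R_i$ and $\mu_n\to\mu$, and the closed discs converge to sets $B_i$. Then $(\ell_1,\ell_2,\ell_3)$ is a positive multiple of $\lambda$, and
\begin{equation}\label{eq:nontrivial}
 \sum_i\ell_iR_i>0 .
\end{equation}

\emph{Step 2: the limit domain.} Let $\Omega$ be the complement of the union of those $B_i$ that are not points. Passing to the limit in \eqref{eq:poincare} gives
\begin{equation}\label{eq:limit-poincare}
 \min_c\int(f-c)^2\,d\mu\leq\int_\Omega|\nabla f|^2,\qquad f\in C^\infty(\Sph^2).
\end{equation}
The measure $\mu$ is not a point mass, because its centre of mass is the origin. Hence $\Omega\neq\varnothing$, and logarithmic cutoff functions show that $\mu$ has no atoms. So each $B_i$ is a point or a closed disc, and it is a disc if $\ell_i>0$. Two of these discs are disjoint or tangent. Let $E$ be the finite set consisting of the points of tangency, together with $B_3$ if that is a point.

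The variation of $X_n$ on a boundary arc is at most the $\mu_n$-measure of the arc. As $\mu$ has no atoms, the boundary values of $X_n$ are equicontinuous. A subsequence therefore converges uniformly on each nondegenerate circle to a closed curve $\gamma_i:\partial B_i\to\R^3$ with $|\gamma_i|=R_i$. This curve is constant on every arc of measure zero. The energies are bounded by \eqref{eq:basic}. So a further subsequence of $X_n$ converges, smoothly on compact subsets of $\Omega\setminus E$, to a bounded weakly conformal harmonic map $X$ on $\Omega$ of finite energy. It is continuous on $\overline\Omega\setminus E$, has boundary values $\gamma_i$, and satisfies
\begin{equation}\label{eq:limit-equation}
 \int_\Omega\langle\nabla X,\nabla f\rangle=\int Xf\,d\mu,\qquad f\in C^\infty(\Sph^2).
\end{equation}

By cutting off logarithmically near $E$ and mollifying, we extend \eqref{eq:limit-poincare} and \eqref{eq:limit-equation} to all bounded functions of finite energy that are continuous on $\overline\Omega\setminus E$. The set $\Omega$ is disconnected only if there are three mutually tangent discs, and then it consists of two curvilinear triangles. In that case, apply \eqref{eq:limit-poincare} to the indicator function of a triangle. It shows that $\mu$ is carried by the boundary of one of them, and we replace $\Omega$ by that triangle. So we may assume that $\Omega$ is connected.

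By \eqref{eq:nontrivial} and \eqref{eq:limit-equation}, $X$ is not constant. Suppose that $B_i$ is a disc and $\ell_iR_i=0$. On an arc of $\partial B_i\cap\partial\Omega$, the map $X$ is then constant and has zero normal derivative, so $X$ is constant on $\Omega$. This contradiction shows that $B_i$ is a disc exactly when $\lambda_i>0$, and that $R_i>0$ for these $i$. By \eqref{eq:limit-equation} and boundary regularity, $X$ is analytic on $\overline\Omega\setminus E$.

\emph{Step 3: the discs do not touch.} Suppose they do. As one travels around the component of $\partial\Omega$ containing a point of tangency, one traverses two arcs, on different circles $\partial B_i$ and $\partial B_j$, each of which carries the whole mass of its circle. Indeed, for one tangency take the two circles involved. For two tangencies take the circles at the ends of the chain, and for three take two sides of the triangle. The map $X$ restricts to a closed loop on each of the two arcs.

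Let $F_i=\int_{\partial B_i}X\,d\mu$, and let $U=\Span X(\Omega)$, which has dimension two or three. If $\dim U=2$, then $X$ is holomorphic or antiholomorphic. In that case $X\,d\mu$ is a fixed rotation of $dX$ along the boundary, so $F_i=F_j=0$. In either case, there is a nonzero $a\in U$ orthogonal to $F_i$ and $F_j$. The function $X_a$ has mean zero on both loops. It cannot vanish $\mu$-almost everywhere on either, since its Cauchy data would then vanish on an arc. So it changes sign on both.

After a small change of $a$, we may also assume that $X_a$ is nonzero at the base point of each loop. It then changes sign at least twice on each loop, and so takes alternating signs at four points of one boundary component. As $\Omega$ is planar, $X_a$ has at least three nodal domains. But \eqref{eq:limit-poincare} and \eqref{eq:limit-equation} apply to its restrictions to nodal domains. The first paragraph of the proof of Lemma~\ref{lem:nodal} thus gives a contradiction.

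\emph{Step 4: conclusion.} We have proved (1), with $M=\overline\Omega$. The map $X$ is bounded and harmonic, and it has the continuous boundary values $\gamma_i$ away from at most one point. So it is continuous on $M$, and hence analytic on $M$. Thus $(X,\mu)$ is a spectral map. Finally, $1_{M_n}\nabla X_n$ converges weakly to $1_M\nabla X$, and
\[
 \int_{M_n}|\nabla X_n|^2=\sum_i\ell_i^n(R_i^n)^2\longrightarrow\sum_i\ell_iR_i^2=\int_M|\nabla X|^2 .
\]
So the convergence is strong.
\end{proof}

\section{The plane of symmetry}\label{sec:symmetry}

In this section, we carry out the continuity argument. Three disjoint round discs have a unique common orthogonal circle. Reflection in this circle defines an anticonformal involution $\tau$ of any pair of pants. The identity and $\tau$ are the only conformal or anticonformal automorphisms that preserve each boundary component. We call a spectral map of a pair of pants \emph{symmetric} if $\tau^*\mu=\mu$.

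\begin{lemma}\label{lem:mirror}
If $(X,\mu)$ is symmetric, then $X\circ\tau=LX$, where $L$ is the reflection in a plane through the origin.
\end{lemma}

\begin{proof}
The components of $X\circ\tau$ lie in $\ker\Q_\mu$, so $X\circ\tau=LX$ for a linear map $L$ with $L^2=1$. By \eqref{eq:scalar}, $L$ is orthogonal. At an interior fixed point of $\tau$, the map $L$ reverses one tangent direction. It fixes the other tangent direction and the position vector, which are independent because $\xi>0$.
\end{proof}

\begin{proposition}\label{prop:stable}
In Proposition~\ref{prop:limit}, suppose that the limit is an annulus or a symmetric pair of pants. Then $(X_n,\mu_n)$ is symmetric for infinitely many $n$.
\end{proposition}

\begin{proof}
Let $\tau_n$ be the involution of $M_n$, and set $\mu_n'=\tau_n^*\mu_n$. This measure is admissible and has the same three masses as $\mu_n$. The fixed circle of $\tau_n$ meets both $\partial B_1^n$ and $\partial B_2^n$, so it does not shrink to a point. Along a subsequence, $\tau_n$ therefore converges to a reflection $\tau$ that preserves each boundary circle of $M$. By hypothesis or by Corollary~\ref{cor:annulus}, $\tau^*\mu=\mu$. Hence $\mu_n'\to\mu$.

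Take the space $\W$ of Proposition~\ref{prop:three} for $(X,\mu)$. If $B_3^n$ shrinks to $p$, we may assume that all its elements vanish near $p$. To arrange this when $p\in\Gamma_i$, first subtract from each $W$ the multiple of $X$ that makes $W\cdot X=0$ on $\Gamma_i$; this does not change $\Q_\mu(W)$. Then, wherever $p$ lies, multiply by a logarithmic cutoff function. The fields remain compatible, and $\Q_\mu$ remains negative definite.

Extend the elements of $\W$ linearly to smooth fields on $\Sph^2$, still vanishing near $p$. For each boundary circle $\Gamma_i$ of $M$, let $m_i(W)$ be the value of $W\cdot X$ on $\Gamma_i$. Let $\chi_i$ be a cutoff function that equals $1$ near $\Gamma_i$, is supported in its $\varepsilon$-neighbourhood, and has gradient $O(1/\varepsilon)$. On $M_n$, define
\[
 W_n=W+\sum_i\chi_i\,\frac{m_i(W)-W\cdot X_n}{(R_i^n)^2}\,X_n .
\]
For small $\varepsilon$ and large $n$, we have $W_n\cdot X_n=m_i(W)$ on the circles with $\lambda_i>0$. We also have $W_n=0$ on a shrinking circle. So $W_n$ is compatible with $X_n$.

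Define $W_\infty$ on $M$ by the same formula with $X$ and $R_i$ in place of $X_n$ and $R_i^n$. Proposition~\ref{prop:limit}(3) and the convergence $\mu_n'\to\mu$ give
\[
 \Q_{\mu_n'}(W_n)\longrightarrow\Q_\mu(W_\infty).
\]
The smooth function $m_i(W)-W\cdot X$ vanishes on $\Gamma_i$, so $W_\infty\to W$ in $H^1(M)$ as $\varepsilon\to0$. Since $\W$ is finite-dimensional, we can fix $\varepsilon$ so that $W\mapsto\Q_{\mu_n'}(W_n)$ is negative definite for all large $n$. Lemma~\ref{lem:comparison} then gives $\mu_n'=\mu_n$.
\end{proof}

\begin{theorem}\label{thm:symmetry}
Every radial minimal pair of pants is symmetric.
\end{theorem}

\begin{proof}
Let $\mathcal N\subset\triangle$ be the set of values of $\lambda$ taken by asymmetric surfaces.

The set $\mathcal N$ is open by Proposition~\ref{prop:open}, because a smooth limit of symmetric surfaces is symmetric. Indeed, their involutions are isometries by Lemma~\ref{lem:mirror}. A subsequence converges to an orientation-reversing isometry that preserves each boundary component, and this must be $\tau$.

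Now take asymmetric surfaces whose parameters converge to $\lambda\in\overline\triangle$, with $\lambda_1,\lambda_2>0$. By Proposition~\ref{prop:stable}, the limit given by Proposition~\ref{prop:limit} is an asymmetric pair of pants. So $\lambda_3>0$ and $\lambda\in\mathcal N$. This shows both that $\mathcal N$ is closed in $\triangle$ and that $\mathcal N\neq\triangle$. Since $\triangle$ is connected, $\mathcal N$ is empty.
\end{proof}

\section{The conjugate graph and uniqueness}\label{sec:uniqueness}

In this section, we compare two symmetric surfaces. The use of conjugate harmonic functions in Steklov estimates goes back to Hersch, Payne and Schiffer \cite{HPS}. We combine it with the standard calibration of a minimal graph.

Take the mirror plane to be horizontal. The fixed set of $\tau$ consists of three \emph{mirror arcs}, on which $X_3=0$. They cut $M$ into two closed discs; let $H$ be one of them. Orient $H$ so that the arcs $\Gamma_1\cap H$, $\Gamma_2\cap H$, $\Gamma_3\cap H$ occur in this cyclic order. For a harmonic function $f$ on $H$, define $f^*$ by $df^*=\star df$, so that $df^*=\partial_\eta f\,ds$ along $\partial H$.

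\begin{lemma}\label{lem:graph}
The map $x=(X_1^*,X_2^*)$ is a diffeomorphism from the interior of $H$ onto a bounded convex domain $U\subset\R^2$. It is constant on each mirror arc, and it maps $\partial H$ monotonically once around $\partial U$.
\end{lemma}

\begin{proof}
Let $a\neq0$ be horizontal. Then $X_a$ is even under $\tau$. So $d(a\cdot x)$ vanishes along the mirror arcs, and it equals $X_a\,d\mu$ on the rest of $\partial H$. Folding $M$ onto $H$ and using Lemma~\ref{lem:nodal}, we see that $\{X_a>0\}\cap H$ and $\{X_a<0\}\cap H$ are connected. Hence $X_a$ cannot take alternating signs at four points of $\partial H$.

Collapse each mirror arc to a point. Then $a\cdot x$ is strictly increasing on one arc of the resulting circle and strictly decreasing on the complementary arc. The boundary values of $x$ thus form a closed curve that meets every line at most twice, that is, a strictly convex Jordan curve. The lemma follows from the Rad\'o--Kneser--Choquet theorem, which allows weakly monotone boundary values \cite[Chapter 3]{Duren}.
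\end{proof}

\begin{proposition}\label{prop:unique}
If two radial minimal pairs of pants have the same value of $\lambda$, then they differ by an orthogonal transformation and a dilation, respecting the labels.
\end{proposition}

\begin{proof}
Denote them by $(X,\mu)$ and $(\wt X,\wt\mu)$. Both are symmetric by Theorem~\ref{thm:symmetry}, and we take both mirrors horizontal. We may assume that $\wt\ell_i=t\ell_i$ with $t\leq1$. Let $\psi:\partial M\to\partial\wt M$ commute with the involutions and map $\Gamma_i\cap H$ onto $\wt\Gamma_i\cap\wt H$ with constant speed, preserving orientation. Then $\psi^*\wt\mu=t\mu$. Since $\int\wt X\,d\wt\mu=0$, there is a unique harmonic map $W:M\to\R^3$ with
\begin{equation}\label{eq:neumann}
 \partial_\eta W\,ds=t\,(\wt X\circ\psi)\,d\mu,\qquad\int W\,d\mu=0 .
\end{equation}
Its horizontal components are even under $\tau$, and $W_3$ is odd. Put $\mathcal E=\int_M|\nabla W|^2$. Green's formula and the Cauchy--Schwarz inequality give
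\[
 \mathcal E^2=\Bigl(t\int W\cdot(\wt X\circ\psi)\,d\mu\Bigr)^2
 \leq t\Bigl(\sum_i\wt\ell_i\wt R_i^2\Bigr)\int|W|^2\,d\mu .
\]
Admissibility gives $\int|W|^2d\mu\leq\mathcal E$. Therefore
\begin{equation}\label{eq:upper}
 \mathcal E\leq2t\Area(\wt X),
\end{equation}
with equality only if $\Q_\mu(W)=0$.

For a lower bound, apply Lemma~\ref{lem:graph} to $\wt X$, obtaining $\wt x:\wt H\to\overline U$. After reflecting $\wt X$, and with it $W$, in a vertical plane, we may assume that $\wt x$ preserves orientation. The conjugate surface $\wt X^*$ is then a graph over $U$. Let $\nu$ be its upward unit normal, viewed as a function on $U$, and let $u=\wt X_3\circ\wt x^{-1}$. The identity $d\wt X=\nu\times d\wt X^*$ gives $du=\nu_1\,dx_2-\nu_2\,dx_1$. In particular, $u$ extends to a Lipschitz function on $\overline U$. The two-form
\[
 \omega=\nu_3\,dx_1\wedge dx_2+du\wedge dx_3
\]
on $U\times\R$ has norm one and restricts to the area form of the graph.

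The harmonic map $w=(W_1^*,W_2^*)$ on $H$ is constant on the mirror arcs. On the other three arcs, $dW^*=\psi^*d\wt X^*$ by \eqref{eq:neumann}. After adding a constant, $w$ therefore agrees there with $\wt x\circ\psi$. By the maximum principle, $w$ maps the interior of $H$ into $U$, and it has degree one. Also, $u\circ w=0$ on the mirror arcs. The degree formula and Stokes' theorem now give
\begin{align*}
 \int_H(W^*)^*\omega
 &=\int_U\nu_3\,dx_1\,dx_2+\int_{\partial H}(u\circ w)\,dW_3^*\\
 &=\int_U\nu_3\,dx_1\,dx_2+\int_{\partial\wt H}\wt X_3\,d\wt X_3^*
 =\int_{\wt H}(\wt X^*)^*\omega=\frac12\Area(\wt X).
\end{align*}
The left-hand side is at most $\frac12\int_H|\nabla W|^2=\mathcal E/4$, with equality only if $W$ is weakly conformal. Hence $\mathcal E\geq2\Area(\wt X)$.

Comparing with \eqref{eq:upper}, we find that $t=1$, that $W$ is weakly conformal, and that $\Q_\mu(W)=0$. By \eqref{eq:equality} and \eqref{eq:scalar}, $W=LX$, where $L$ is a nonzero multiple of an orthogonal map. Then \eqref{eq:neumann} gives $LX=\wt X\circ\psi$ on $\partial M$. The minimal surfaces $LX$ and $\wt X$ have the same boundary and the same conormal, so they coincide near the boundary by uniqueness in Bj\"orling's problem. Both are analytic radial graphs over the same connected domain, so they coincide everywhere.
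\end{proof}

\section{The classification and the unit ball}\label{sec:conclusion}

It remains to assemble the results above.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Symmetry follows from Theorem~\ref{thm:symmetry} and Lemma~\ref{lem:mirror}, and uniqueness is Proposition~\ref{prop:unique}. The set of values of $\lambda$ that occur is open in $\triangle$ by Proposition~\ref{prop:open}. It is closed in $\triangle$ by Propositions~\ref{prop:limit} and~\ref{prop:radial}.

By \cite[Theorem 1.1]{CG}, an embedded free-boundary minimal pair of pants in $\overline{\B^3}$ is a spectral map, and so it is radial. Such a surface exists \cite{FrS,KKMS}. The set of values is therefore nonempty, and hence is all of $\triangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As just noted, $\Sigma$ is radial, with $R_i=1$ and $\ell_i=|\Gamma_i|$. So (1) and (2) follow from Theorem~\ref{thm:classification}.

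For (3), let the symmetry group act on the three boundary components. An element that acts trivially restricts to the identity or to $\tau$, and it is determined by this restriction. So the kernel of the action has order two. The image consists of permutations that preserve the lengths. Every such permutation occurs, by Proposition~\ref{prop:unique} applied to $\Sigma$ and its relabelling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
By uniqueness, $\Sigma_\lambda$ is locally given by the smooth family of Proposition~\ref{prop:open}. Hence $\Lambda(\lambda)=G_\lambda(\Sigma_\lambda)$ is smooth. Since $\Sigma_\lambda$ is critical for $G_\lambda$,
\[
 d\Lambda=-\Lambda\,\frac{\sum_iR_i^2\,d\lambda_i}{\sum_i\lambda_iR_i^2}.
\]
This vanishes on the tangent plane of $\triangle$ exactly when $R_1=R_2=R_3$. In that case, dilate so that the radii equal one. Since $\Delta|X|^2=4$, the interior of the surface lies in the open ball, so $\Sigma_\lambda$ is a properly embedded free-boundary minimal surface. Conversely, every embedded free-boundary minimal pair of pants is radial with equal radii.
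\end{proof}

\end{document}
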